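\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rec}{\mathrm{rec}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H^n}

\begin{document}

\title{The Order of Gromov's Reconstruction Theorem\\ for Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gromov's reconstruction theorem recovers a metric measure space from the laws of the distance matrices of $k$ random points, taken for all $k$. This paper studies how large $k$ must be when the space is a closed Riemannian $n$-manifold. If the manifold is real-analytic and simply connected, or if its metric is generic, then $2n^2+3n+5$ points are shown to determine it among all metric measure spaces. For arbitrary manifolds, there is no bound in terms of the dimension: for every $n\geq2$, the number of points needed for closed hyperbolic $n$-manifolds of volume at most $V$ is of order exactly $\log V$. In particular, for every $k$ and $n\geq3$, two closed hyperbolic $n$-manifolds can have the same $k$-point law and non-isomorphic fundamental groups. The same bounds are proved for recognizing a manifold, among Riemannian manifolds, from its curvature sets.
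\\
\textbf{Keywords.} Reconstruction theorem, distance matrix distribution, curvature set, metric measure space, hyperbolic manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Reconstruction Theorem}

Can a space be recognized from the distances between a few random points? Let $X$ be a metric space with a probability measure, and sample $x_1,\ldots,x_k$ independently. The law of the matrix $(d(x_i,x_j))_{i,j}$ is denoted by $\mu_k(X)$ and is called the \textbf{$k$-point law} of $X$. Gromov proved that the whole sequence $(\mu_k(X))_k$ determines $X$ (Section~$3\frac12.5$ of~\cite{Gr}; see also~\cite{Ve,Ko}). This theorem underlies the Gromov-weak topology~\cite{GPW}, in which spaces are compared through their finite samples.

Gromov also considered a version without measures. The $k$th \textbf{curvature set} $K_k(X)$ is the set of distance matrices of all $k$-tuples in $X$ (Section~$1.19_+$ of~\cite{Gr}). The sequence of these sets determines a compact metric space. Each of them gives a lower bound for the Gromov-Hausdorff distance~\cite{Me}, and they are a source of computable invariants~\cite{GM}.

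Any invariant of samples of a fixed size sees only one term of these sequences. So let the \textbf{reconstruction order} $\rec(X)$ be the smallest $k$ such that $\mu_k(X)$ alone determines $X$.

\begin{problem}
\label{problem}
Is the reconstruction order of a closed Riemannian manifold bounded in terms of its dimension? If not, for which manifolds does such a bound hold, and how fast does the order grow?
\end{problem}

\subsection{Reconstruction of Finite Order in the Literature}

Menger~\cite{Men} showed that a metric space embeds isometrically in $\R^n$ if all of its subsets of at most $n+3$ points do. Boutin and Kemper~\cite{BK} proved that a generic finite configuration in $\R^n$ is determined, among such configurations, by its distribution of distances. The closest work to the present one is that of M\'emoli and Needham~\cite{MN}. They pose the inverse problem for distance distributions, which is the case $k=2$, on several classes of spaces including Riemannian manifolds. They give counterexamples for plane curves and rigidity theorems for spheres. Problem~\ref{problem} is the extension of their problem to arbitrary $k$.

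There is a parallel problem in combinatorics, where a subset of a space with a group action is to be recovered from its $k$-element subsets up to the action. Alon, Caro, Krasikov and Roditty~\cite{ACKR} gave logarithmic upper bounds, and Pebody~\cite{Pe} treated finite abelian groups. Finite subsets of the plane are recovered with $k=18$~\cite{PRS}. In these works, the ambient space is given in advance. In a different direction, a manifold can be recovered approximately from a dense sample~\cite{FILN}, whose size grows with the volume and with the required precision.

To the best of the author's knowledge, the literature contains neither a bound in terms of the dimension for a general class of Riemannian manifolds, nor a family of manifolds of fixed dimension with unbounded reconstruction order.

\subsection{A Bound Depending Only on the Dimension}

The first result is that
\begin{equation}
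\label{eq:main1}
\rec(M)\leq 2n^2+3n+5
\end{equation}
for every closed $n$-manifold $M$ which is real-analytic and simply connected, and for an open dense set of smooth metrics on every closed $n$-manifold (Theorem~\ref{thm:bounded} and Subsection~\ref{subsec:examples}). The first class contains all closed simply connected Einstein manifolds and homogeneous spaces. No bound on the curvature, the volume or the Betti numbers is assumed, and the competing space can be any metric measure space.

The proof finds a small configuration in $M$ which can be placed in $M$ in only one way up to isometries, and which provides coordinates on $M$. The dimension count behind this is a smooth version of Sontag's theorem on identifying analytic families from few experiments~\cite{So}.

\subsection{The Hyperbolic Case}

Simple connectivity cannot be dropped in~\eqref{eq:main1}, even in constant curvature. For every $n\geq2$, there are constants $c_n,C_n>0$ such that, for all large $V$,
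\begin{equation}
\label{eq:main2}
c_n\log V\;\leq\;\max_{M}\,\rec(M)\;\leq\; C_n\log V,
\end{equation}
where $M$ ranges over the closed hyperbolic $n$-manifolds of volume at most $V$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Thus the first question of Problem~\ref{problem} has a negative answer in every dimension $n\geq 2$. For hyperbolic surfaces, the worst-case order is logarithmic in the genus. Analyticity cannot be dropped either, since the order is unbounded on smooth simply connected $4$-manifolds (Proposition~\ref{prop:smooth}).

The upper bound in~\eqref{eq:main2} combines the Margulis lemma with the halving argument used for teaching sets in learning theory (see, e.g.,~\cite{DFSZ}). The lower bound realizes a parity pattern by finite covers of one manifold. Such patterns are familiar from combinatorial reconstruction~\cite{Pe} and from graph isomorphism~\cite{CFI}. The use of covers to produce manifolds with equal invariants goes back to Sunada~\cite{Su}.

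\subsection{The Structure of the Paper}

Section~\ref{sec:jet} gives a general criterion for reconstruction and proves~\eqref{eq:main1}. Section~\ref{sec:hyp} applies the criterion to hyperbolic manifolds. Section~\ref{sec:lower} constructs the manifolds of large order and ends with the questions that remain open.

\section{Reconstruction of Jet-Rigid Manifolds}
\label{sec:jet}

The results of this section are stated first, and their proofs are collected in Subsection~\ref{subsec:proofs}.

\subsection{Notation and Basic Definitions}

A \textbf{metric measure space} is a complete separable metric space with a Borel probability measure of full support. An isomorphism is a measure-preserving isometry. Gromov's theorem is used in the following form: two metric measure spaces with the same $k$-point law for every $k$ are isomorphic.

Throughout, $M$ is a closed connected smooth Riemannian manifold of dimension $n\geq2$. Its metric tensor is $g$, its geodesic distance is $d$, and its normalized volume is $m$. A smooth function or tensor is \textbf{flat} at a point if it vanishes there together with all of its derivatives. The symbols $c_n$ and $C_n$ denote positive constants that depend only on $n$ and may change from line to line.

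For a tuple $S=(s_1,\ldots,s_q)$ in a metric space, with repetitions allowed, let
\[
D(S):=\big(d(s_i,s_j)\big)_{i,j},\qquad c_S(x):=\big(d(x,s_1),\ldots,d(x,s_q)\big).
\]
A \textbf{copy} of $S\in M^q$ is a tuple $T\in M^q$ with $D(T)=D(S)$.

\begin{definition}
Let $\rec(M)$ be the infimum of those $k$ for which every metric measure space $Y$ with $\mu_k(Y)=\mu_k(M)$ is isomorphic to $M$. Let $\rec_K(M)$ be the infimum of those $k$ for which every closed connected Riemannian manifold $N$, of any dimension, with $K_k(N)=K_k(M)$ is isometric to $M$.
\end{definition}

Note that $K_k(M)$ is the support of $\mu_k(M)$. So if two non-isometric manifolds have the same $k$-point law, then both orders exceed $k$ for each of them.

\subsection{Motivation}

Suppose that the first $q$ points of a sample happen to have the distance matrix of a known tuple $S$. One would like to use them as landmarks, so that two further points give their own positions and the distance between these positions. There are two obstacles. The landmarks may lie in a different part of $M$, and the distances to the landmarks may fail to determine a position. The next definition excludes both.

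\subsection{Anchors}

\begin{definition}
A tuple $S\in M^q$ is \textbf{rigid} if every copy of $S$ equals $\psi(S)$ for some isometry $\psi$ of $M$. It is \textbf{resolving} if $c_S:M\to\R^q$ is injective. An \textbf{anchor} of size $q$ is a rigid and resolving $q$-tuple.
\end{definition}

\begin{theorem}[Reconstruction from an Anchor]
\label{thm:anchor}
If $M$ has an anchor of size $q$, then $\rec(M)\leq q+2$ and $\rec_K(M)\leq q+2$.
\end{theorem}

Small resolving tuples always exist, so the main task is to obtain rigidity.

\begin{lemma}
\label{lem:resolving}
Almost every tuple in $M^{2n+1}$ is resolving.
\end{lemma}

\subsection{Jet-Rigidity}

\begin{definition}
The manifold $M$ is \textbf{jet-rigid} if the following holds. Whenever $\varphi$ is a diffeomorphism between open subsets of $M$ and $\varphi^*g-g$ is flat at a point $x$, there is an isometry $\psi$ of $M$ with $\psi(x)=\varphi(x)$ and $d_x\psi=d_x\varphi$.
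\end{definition}

\begin{theorem}[Bounded Order]
\label{thm:bounded}
Every jet-rigid $n$-manifold has an anchor of size $2n^2+3n+3$. Hence, $\rec(M)$ and $\rec_K(M)$ are at most $2n^2+3n+5$.
\end{theorem}

\subsection{Examples}
\label{subsec:examples}

\begin{proposition}[Analytic Metrics]
\label{prop:analytic}
If $M$ is real-analytic and simply connected, then it is jet-rigid.
\end{proposition}

This applies to homogeneous metrics and, by~\cite{DK}, to Einstein metrics on simply connected manifolds.

\begin{proposition}[Generic Metrics]
\label{prop:generic}
On every closed connected manifold of dimension $n\geq2$, the jet-rigid metrics contain an open dense set in the $C^\infty$ topology.
\end{proposition}

\begin{example}[Spheres]
\label{ex:sphere}
Any $n+1$ points of the unit sphere $S^{n+1}$ lie in a great $n$-sphere. So $K_{n+1}(S^n)=K_{n+1}(S^{n+1})$ and $\rec_K(S^n)\geq n+2$. Thus a bound for $\rec_K$ has to grow with the dimension.
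\end{example}

\subsection{Proofs and Auxiliary Lemmas}
\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
Let $S$ be the anchor. Fix a Borel map $\theta:\R^q\to M$ such that $c_S(\theta(a))$ is a nearest point to $a$ in the compact set $c_S(M)$. Fix also a dense sequence $(f_l)_{l\geq1}$ among the continuous functions on $M$ with $|f|\leq1$ and $\int f\,dm=0$. For a metric measure space $(Y,d_Y,\nu)$ and $T\in Y^q$, define $\varphi_T:=\theta\circ c_T:Y\to M$ and
\[
e(T):=\iint\big|d(\varphi_Tx,\varphi_Ty)-d_Y(x,y)\big|\,d\nu(x)\,d\nu(y)
+\sum_l2^{-l}\Big(\int f_l\circ\varphi_T\,d\nu\Big)^2 .
\]
After writing each square as a double integral, $e(T)$ becomes the $\nu\otimes\nu$-integral of a fixed Borel function of $D(T,x,y)$. Therefore, for $T$ with law $\nu^{\otimes q}$, the quantity
\[
\bar e_\eta(Y):=\mathbb E\Big[\,e(T)\ \Big|\ \|D(T)-D(S)\|<\eta\,\Big]
\]
depends only on $\mu_{q+2}(Y)$. For $Y=M$, the conditioning event has positive probability.

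We claim that $\bar e_\eta(M)\to0$ as $\eta\to0$. Let $T_j\in M^q$ satisfy $D(T_j)\to D(S)$. By compactness and rigidity, a subsequence converges to $\psi(S)$ for some isometry $\psi$. Along this subsequence, $c_{T_j}\to c_S\circ\psi^{-1}$ uniformly. Since $c_S^{-1}$ is uniformly continuous on $c_S(M)$, one gets $\varphi_{T_j}\to\psi^{-1}$ uniformly. As $\psi^{-1}$ preserves $d$ and $m$, it follows that $e(T_j)\to0$. This proves the claim.

Now assume $\mu_{q+2}(Y)=\mu_{q+2}(M)$. Then there are $T_j\in Y^q$ with $e(T_j)\to0$. The second term of $e$ shows that $(\varphi_{T_j})_*\nu\to m$ weakly. So, for every $k$ and an independent sample $y_1,\ldots,y_k$ from $\nu$, the law of $D(\varphi_{T_j}y_1,\ldots,\varphi_{T_j}y_k)$ tends to $\mu_k(M)$. By the first term, these matrices converge in $L^1$ to $D(y_1,\ldots,y_k)$. Hence $\mu_k(Y)=\mu_k(M)$ for all $k$, and $Y$ is isomorphic to $M$ by Gromov's theorem.

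Finally, assume $K_{q+2}(N)=K_{q+2}(M)$, and choose $T\in N^q$ with $D(T)=D(S)$. For $x,y\in N$, the matrix $D(T,x,y)$ is realized in $M$. By rigidity, it equals $D(S,x',y')$ for some $x',y'\in M$. Since $c_S(x')=c_T(x)$, the point $x'$ depends only on $x$. So $x\mapsto x'$ is a distance-preserving map from $N$ to $M$. Since $c_S$ embeds $M$ in $\R^q$, one has $q\geq n$. Thus $N$ realizes the distance matrices of the tuples $(x,\exp_x(\rho e_1),\ldots,\exp_x(\rho e_n))$ in $M$, where $(e_i)$ is orthonormal. Letting $\rho\to0$ shows that $\dim N\geq n$. By invariance of domain and compactness, the map is onto.
\end{proof}

The next proof is the usual count behind Whitney-type embedding theorems, together with an estimate that is valid across the cut locus.

\begin{proof}[Proof of Lemma~\ref{lem:resolving}]
Write $d_x:=d(x,\cdot)$. Fix $\eta>0$, let $d(x,y)\geq\eta$ and put $h:=d_x-d_y$. For almost every $z$, one has $x=\exp_z(-d_x(z)\nabla d_x(z))$, and similarly for $y$. Let $L$ be a common Lipschitz constant of the maps $\exp_z$ on the vectors of length at most $\diam(M)$. Then
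\[
\eta\leq L\big(|h|+\diam(M)\,|\nabla h|\big)\quad\text{almost everywhere.}
\]
So $|\nabla h|\geq\eta/(2L\,\diam(M))$ almost everywhere on $\{|h|\leq\eta/(2L)\}$.

By Laplacian comparison (Section~I.1 of~\cite{SY}), $\Delta d_x\leq C(1+1/d_x)$ as distributions, with $C$ independent of $x$. The right side has bounded integral because $n\geq2$, and the left side has total mass zero. Hence $\Delta d_x$ is a signed measure whose total variation is at most a constant $C'$. Let $h_\epsilon$ be $h$ truncated to $[-\epsilon,\epsilon]$. Then
\[
\int_{|h|\leq\epsilon}|\nabla h|^2=\int\langle\nabla h,\nabla h_\epsilon\rangle=-\int h_\epsilon\,\Delta h\leq2C'\epsilon .
\]
Therefore $m\{|h|\leq\epsilon\}=O(\epsilon)$, uniformly over the pairs with $d(x,y)\geq\eta$.

Take an $\epsilon$-net of $M$ with $O(\epsilon^{-n})$ points, where $\epsilon<\eta/2$. Assume that $(z_1,\ldots,z_{2n+1})$ fails to separate two points at distance at least $2\eta$. Then some pair $x,y$ of the net has $d(x,y)\geq\eta$ and $|h(z_i)|\leq2\epsilon$ for all $i$. This has probability $O(\epsilon^{-2n}\epsilon^{2n+1})$. Let $\epsilon\to0$ and then $\eta\to0$.
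\end{proof}

Two more lemmas are needed for Theorem~\ref{thm:bounded}.

\begin{lemma}
\label{lem:flatzeros}
Let $P$ be a manifold of dimension $p$, let $W\subseteq\R^l$ be open, and let $F$ be a smooth function on an open subset of $P\times W$. For almost every $(w_0,\ldots,w_p)\in W^{p+1}$, the following holds: if $\sigma\in P$ and $F(\sigma,w_i)$ is defined and zero for all $i$, then $F(\sigma,\cdot)$ is flat at some $w_i$.
\end{lemma}

\begin{proof}
For a multi-index $\alpha$, let $H_\alpha$ be the set where $\partial_w^\alpha F=0$ and $d_w\partial_w^\alpha F\neq0$. If $w$ is a zero of $F(\sigma,\cdot)$ which is not flat, then $(\sigma,w)$ lies in some $H_\alpha$. Fix $\alpha_0,\ldots,\alpha_p$. The conditions $(\sigma,w_i)\in H_{\alpha_i}$ define a submanifold of codimension $p+1$ in $P\times W^{p+1}$, since only the $i$th equation involves $w_i$ and its differential in $w_i$ is nonzero. The dimension of this submanifold is $(p+1)l-1$, so its projection to $W^{p+1}$ is null. There are only countably many choices of the multi-indices.
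\end{proof}

\begin{lemma}
\label{lem:eikonal}
Let $\varphi$ be a diffeomorphism between open subsets of $M$, defined at $x$ and $y$, with $0<d(x,y)=d(\varphi x,\varphi y)<\inj(M)$. If $d(\varphi\,\cdot,\varphi\,\cdot)-d(\cdot,\cdot)$ is flat at $(x,y)$, then $\varphi^*g-g$ is flat at $x$.
\end{lemma}

\begin{proof}
Let $u:=d(\cdot,\cdot)$, $\tilde u:=d(\varphi\,\cdot,\varphi\,\cdot)$ and $\tilde g:=\varphi^*g$. Denote the differential in the first variable by $\partial$. Near $(x,y)$, one has
\[
g^{-1}(\partial u,\partial u)=1=\tilde g^{-1}(\partial\tilde u,\partial\tilde u).
\]
Define $Q(\xi):=(\tilde g^{-1}-g^{-1})(\xi,\xi)$ for covectors $\xi$ based near $x$. Since $\tilde u-u$ is flat at $(x,y)$, so is $Q\circ\partial u$. The map $\partial u$ is a submersion into the unit cotangent bundle, as it sends $(x',\exp_{x'}(tv))$ to the dual of $-v$ for unit vectors $v$. So the restriction of $Q$ to this bundle is flat at $\xi_0:=\partial u(x,y)$. By homogeneity, $Q$ itself is flat at $\xi_0$. Its second derivative along the fibers is $2(\tilde g^{-1}-g^{-1})$, which is therefore flat at $x$.
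\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
\emph{Local coordinates.} For $\sigma=(\sigma_0,\ldots,\sigma_n)\in M^{n+1}$, let $b_\sigma:=(d(\cdot,\sigma_j))_{j=1}^n$. Given $r>0$, call $\sigma$ \emph{good} if $4r<d(\sigma_0,\sigma_j)<\inj(M)-4r$ for $j\geq1$ and $b_\sigma$ is a smooth embedding of the closed ball $\overline B(\sigma_0,4r)$. The good tuples form an open set $P\subseteq M^{n+1}$, of dimension $p:=n(n+1)$.

We first choose $r$ and a tuple $s$ all of whose copies are good. In $\R^n$, the map $y\mapsto(|y-e_j|)_j$ has derivative $-I$ at $0$. So it embeds $\overline B(0,5\delta)$ for some $\delta\in(0,1/8)$. Take $s_0\in M$, an orthonormal basis $(e_j)$ at $s_0$, and put $s_j:=\exp_{s_0}(\rho e_j)$ and $r:=\delta\rho$. For a copy $\sigma$ of $s$, the Gram matrix of the vectors $\rho^{-1}\exp_{\sigma_0}^{-1}(\sigma_j)$ tends to $I$ as $\rho\to0$, uniformly in $\sigma$. So, in suitable rescaled normal coordinates at $\sigma_0$, the map $\rho^{-1}b_\sigma$ is $C^1$-close to the Euclidean one. Hence every copy is good if $\rho$ is small. Fix such a $\rho$.

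Let $B:=B(s_0,r)$. For $\sigma\in P$ and $x\in B$, let $\varphi_\sigma(x)$ be the point of $B(\sigma_0,4r)$ that satisfies
\begin{equation}
\label{eq:chart}
b_\sigma(\varphi_\sigma(x))=b_s(x),
\end{equation}
if there is one. By the implicit function theorem, this is a smooth map on an open subset of $P\times B$, and each $\varphi_\sigma$ is a diffeomorphism onto its image. Let $W:=\{(x,y)\in B^2:x\neq y\}$ and
\[
F(\sigma,(x,y)):=d(\varphi_\sigma x,\varphi_\sigma y)-d(x,y).
\]
This function is smooth where it is defined, since $8r<\inj(M)$.

\emph{The anchor.} Choose $(x_i,y_i)\in W$, $0\leq i\leq p$, as in Lemma~\ref{lem:flatzeros}. By Lemma~\ref{lem:resolving}, one may also assume that $(x_0,\ldots,x_{2n})$ is resolving. Let $S:=(s,x_0,y_0,\ldots,x_p,y_p)$. It is resolving and has size $n+1+2(p+1)=2n^2+3n+3$.

Let $T=(\sigma,x_0',y_0',\ldots,x_p',y_p')$ be a copy of $S$. Then $\sigma$ is good, and all $x_i',y_i'$ lie in $B(\sigma_0,r)$. So $x_i'=\varphi_\sigma(x_i)$, $y_i'=\varphi_\sigma(y_i)$ and $F(\sigma,(x_i,y_i))=0$ for all $i$. By the choice of the pairs and Lemma~\ref{lem:eikonal}, $\varphi_\sigma^*g-g$ is flat at some $x_i$. By jet-rigidity, after applying an isometry to $T$, one may assume that $\varphi_\sigma$ fixes $x_i$ and has identity differential there.

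Now~\eqref{eq:chart} shows that, for $j\geq1$, the functions $d(\cdot,\sigma_j)$ and $d(\cdot,s_j)$ have the same value and gradient at $x_i$. These data determine the endpoint of the minimizing geodesic, so $\sigma_j=s_j$. Let $u$ be any other entry of $S$, and let $u'$ be the corresponding entry of $T$. Then $d(u',x_i)=d(u,x_i)<2r$, so $u'\in B(s_0,3r)$. Also $b_s(u')=b_\sigma(u')=b_s(u)$. Hence $u'=u$ and $T=S$. So $S$ is an anchor, and Theorem~\ref{thm:anchor} gives the bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Assume that $\varphi^*g-g$ is flat at $x$. The Taylor series of the exponential map at $x$ is determined by that of the metric. So the analytic map $\chi:=\exp_{\varphi(x)}\circ\, d_x\varphi\circ\exp_x^{-1}$ has the same Taylor series at $x$ as $\varphi$. Then $\chi^*g-g$ is analytic and flat at $x$, and hence it vanishes near $x$. An isometry between connected open subsets of a complete, simply connected, analytic manifold extends to a global isometry (Corollary~VI.6.4 of~\cite{KN}). Take $\psi$ to be this extension of $\chi$.
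\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $\kappa$ be the scalar curvature and let
\[
E_g:=(\kappa,\Delta\kappa,\ldots,\Delta^{2n}\kappa):M\to\R^{2n+1}.
\]
If $\varphi^*g-g$ is flat at $x$, then $E_g\circ\varphi$ and $E_g$ have the same $1$-jet at $x$. When $E_g$ is an embedding, this forces $\varphi(x)=x$ and $d_x\varphi=I$, so $g$ is jet-rigid. Being an embedding is an open condition, and it remains to prove density.

The $1$-jet of $E_g$ at $x$ is a function of the $(4n+3)$-jet of $g$ at $x$. We claim that this function is a submersion. The value and the differential of $\Delta^j\kappa$ have orders $2j+2$ and $2j+3$ in $g$. Under the variation $e^{2tu}g$, the derivative of $\kappa$ is $-2(n-1)\Delta u-2u\kappa$. In normal coordinates $v$ at $x$, take $u=|v|^{2j+2}$ or $u=v_a|v|^{2j+2}$. The first choice changes $\Delta^j\kappa(x)$ at a nonzero rate. The second changes $d_x\Delta^j\kappa$ by a nonzero multiple of $dv_a$. Neither changes the quantities of lower order. So the derivative is triangular on these variations, and the claim follows.

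Consequently, the jets for which $dE_g$ is not injective form a finite union of submanifolds of codimension at least $n+2$. The pairs of jets at distinct points with equal values of $E_g$ form a submanifold of codimension $2n+1$. By the jet and multijet transversality theorems (Section~II.4 of~\cite{GG}), a dense set of metrics avoids both.
\end{proof}

\section{Reconstruction of Hyperbolic Manifolds}
\label{sec:hyp}

\subsection{Motivation}

In a hyperbolic manifold, a small configuration can be moved freely, so an anchor has to detect loops. Recording a generating set of the fundamental group is too expensive, since the rank can be proportional to the volume. Instead, at most $n$ loops are recorded first, and they leave only polynomially many placements. Each further pair of points then halves the number of placements. This leads to the following result.

\begin{theorem}[Logarithmic Upper Bound]
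\label{thm:upper}
Every closed hyperbolic $n$-manifold $M$ of volume $V$ has an anchor of size at most $C_n\log(2+V)$. Hence, $\rec(M)$ and $\rec_K(M)$ are at most $C_n\log(2+V)$.
\end{theorem}

\subsection{Test Sets}

Let $G$ be the isometry group of $\Hn$ and write $M=\Gamma\backslash\Hn$. Let $\mathcal C$ be the set of conjugates of $\Gamma$ in $G$. Their nontrivial elements are all loxodromic. Fix $o\in\Hn$ and $0<r<\inj(M)/4$. For $\gamma\in G$ and $\Lambda\in\mathcal C$, define
\[
|\gamma|:=d(o,\gamma o),\qquad d_\Lambda(x,y):=\min_{\lambda\in\Lambda}d(x,\lambda y),
\]
and let $D_\Lambda:=\{x:d_\Lambda(o,x)=d(o,x)\}$ be the closed Dirichlet domain.

\begin{definition}
Two groups $\Lambda,\Lambda'\in\mathcal C$ \textbf{agree on} $A\subseteq\Hn$ if $d_\Lambda=d_{\Lambda'}$ on $A\times A$. A \textbf{test set} for $\Lambda$ is a finite set $A\subseteq D_\Lambda$, containing $o$, on which no other element of $\mathcal C$ agrees with $\Lambda$.
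\end{definition}

\begin{lemma}
\label{lem:test}
If some $\Lambda\in\mathcal C$ has a test set $A$, then $M$ has an anchor of size at most $2(|A|+2n+1)$.
\end{lemma}

\begin{proof}
Identify $M$ with $\Lambda\backslash\Hn$ and let $\pi$ be the projection. Using Lemma~\ref{lem:resolving}, add $2n+1$ points of $D_\Lambda$ to $A$ so that $\pi(A)$ is resolving. For each $x\in A$, let $x^*$ be the point of the segment $[o,x]$ at distance $\min\{r,d(o,x)\}$ from $o$. Put $A^*:=\{x^*:x\in A\}$ and $S:=(\pi(x))_{x\in A\cup A^*}$. It is enough to show that $S$ is rigid.

Let $T=(T_x)$ be a copy of $S$. The map $\pi$ preserves distances on closed balls of radius $r$. So $x\mapsto T_x$, restricted to $A^*$, lifts to a distance-preserving map $A^*\to\Hn$. Every such map extends to some $h\in G$. Thus $T_x=\pi(hx)$ for $x\in A^*$.

Now let $x\in A$ with $d(o,x)>r$. Since $x\in D_\Lambda$, the projection of $[o,x]$ is minimizing. Therefore
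\[
d(T_o,T_{x^*})+d(T_{x^*},T_x)=d(T_o,T_x)=d(o,x).
\]
So $T_x$ lies on the continuation of the geodesic $\pi(h[o,x^*])$, and $T_x=\pi(hx)$ again. It follows that $h^{-1}\Lambda h$ agrees with $\Lambda$ on $A$. Hence $h$ normalizes $\Lambda$, and it induces an isometry of $M$ that sends $S$ to $T$.
\end{proof}

\subsection{Detecting Group Elements}

Call $\gamma\in\Lambda\setminus\{1\}$ \textbf{basic} if the closed ball with diameter $[o,\gamma o]$ meets $\Lambda o$ only in $o$ and $\gamma o$. In this case, $\gamma^{-1}$ is also basic. If the ball contains a third orbit point $\lambda o$, then both $|\lambda|$ and $|\lambda^{-1}\gamma|$ are smaller than $|\gamma|$. So, by induction, every $\gamma\in\Lambda$ is a product of basic elements of length at most $|\gamma|$. This is the argument behind Gromov's short generators.

Let $\gamma$ be basic, let $z$ be the midpoint of $[o,\gamma o]$, and let $\Pi$ be the perpendicular bisector of this segment. A \textbf{witness} for $\gamma$ is a family of pairs $(x_i,\gamma^{-1}x_i)$, $1\leq i\leq n$, where the points $x_i$ span $\Pi$ and lie within distance $r$ of $z$. If the $x_i$ are close enough to $z$, then their nearest points in $\Lambda o$ are $o$ and $\gamma o$. In this case, all points of the witness lie in $D_\Lambda$.

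\begin{lemma}
\label{lem:witness}
If $\Lambda'\in\mathcal C$ and $d_{\Lambda'}$ vanishes on all pairs of a witness for $\gamma$, then $\gamma\in\Lambda'$.
\end{lemma}

\begin{proof}
Choose $\lambda_i\in\Lambda'$ with $\lambda_i\gamma^{-1}x_i=x_i$. The points $\lambda_i\gamma^{-1}z$ are within $2r$ of $z$ and lie in one $\Lambda'$-orbit. Since $4r<\inj(M)$, all $\lambda_i$ equal the same element $\lambda$. So $\lambda\gamma^{-1}$ fixes $\Pi$ pointwise, and it is either the identity or the reflection in $\Pi$. In the second case, $\lambda o=o$. Then $\lambda=1$ and $\gamma$ is a reflection, which is impossible. Hence $\gamma=\lambda$.
\end{proof}

\begin{lemma}
\label{lem:separate}
For distinct $\Lambda,\Lambda'\in\mathcal C$, there are $x,y\in D_\Lambda\cap D_{\Lambda'}$ such that $d_\Lambda(x,y)\neq d_{\Lambda'}(x,y)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a shortest element of the symmetric difference of the two groups, say $\gamma\in\Lambda$. It is basic in $\Lambda$, since otherwise it would be a product of two shorter elements of $\Lambda$, which lie in $\Lambda'$.

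Assume that $\lambda\in\Lambda'$ and that $\lambda o\neq\gamma o$ lies in the closed ball with diameter $[o,\gamma o]$. Then $|\lambda|<|\gamma|$, so $\lambda\in\Lambda$, and hence $\lambda=1$. Thus this ball meets $\Lambda'o$ only in $o$ and possibly in $\gamma o$. The same holds for $\gamma^{-1}$. Therefore, a witness chosen close enough to the midpoint lies in $D_{\Lambda'}$ as well as in $D_\Lambda$. The function $d_\Lambda$ vanishes on all of its pairs, while $d_{\Lambda'}$ does not, by Lemma~\ref{lem:witness}.
\end{proof}

\subsection{Counting Placements}

By the Margulis lemma (Chapter~D of~\cite{BP}), there is $\epsilon_n>0$ with the following two properties. First, the nontrivial elements of $\Lambda\in\mathcal C$ that move a given point by less than $\epsilon_n$ have a common axis. Second, some point is moved by at least $\epsilon_n$ by every nontrivial element. Using the second property, fix $\Lambda_0\in\mathcal C$ such that $|\gamma|\geq\epsilon_n$ for all $\gamma\in\Lambda_0\setminus\{1\}$. Below, a \textbf{subspace} is a nonempty complete totally geodesic submanifold of $\Hn$.

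\begin{lemma}
\label{lem:short}
There are basic elements $\gamma_1,\ldots,\gamma_l\in\Lambda_0$, with $l\leq n$ and $|\gamma_i|\leq R:=C_n\log(2+V)$, which have no common invariant proper subspace.
\end{lemma}

\begin{proof}
Let $t>0$, and let $H$ be generated by the elements of $\Lambda_0$ of length at most $4t$. Assume that $H$ preserves a proper subspace $L$. In the hyperboloid model, write $o=\cosh(a)u+\sinh(a)w$, where $a\geq0$, $u\in L$, and $w$ is a unit vector orthogonal to the span of $L$. Let $x_t:=\cosh(a+t)u+\sinh(a+t)w$. For $h\in H$, one has
\begin{align*}
4\sinh^2\frac{d(x_t,hx_t)}2={}&\cosh^2(a+t)\,\langle u-hu,u-hu\rangle\\
&+\sinh^2(a+t)\,\langle w-hw,w-hw\rangle .
\end{align*}
Both brackets are nonnegative. Each coefficient is at least $\cosh^2t$ times its value at $t=0$. So, for $h\neq1$,
\[
\sinh\frac{d(x_t,hx_t)}2\geq\cosh(t)\sinh\frac{\epsilon_n}2 .
\]
This gives $d(x_t,hx_t)\geq2(t-a_n)$ for a constant $a_n\geq0$. The open ball $B(x_t,t-a_n)$ lies in $B(o,2t)$, so any element of $\Lambda_0$ that identifies two of its points belongs to $H$. Hence this ball embeds in $M$, and its volume is at most $V$. This is impossible for $t=C_n\log(2+V)$ with $C_n$ large. Fix such a $t$ and let $R:=4t$.

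So $H$ has no invariant proper subspace, and it is generated by basic elements of length at most $R$. Let $\gamma_1$ be one of them. Every subspace invariant under $\gamma_1$ contains its axis. Therefore, for any choice of $\gamma_1,\ldots,\gamma_j$, there is a smallest common invariant subspace $L_j$. If $L_j\neq\Hn$, let $\gamma_{j+1}$ be one of the generators that does not preserve it. Then $\dim L_{j+1}>\dim L_j$, so the process stops with at most $n$ elements.
\end{proof}

\begin{lemma}
\label{lem:count}
At most $(2+V)^{C_n}$ groups in $\mathcal C$ contain all of $\gamma_1,\ldots,\gamma_l$.
\end{lemma}

\begin{proof}
Regard $G$ as a subgroup of $O(n,1)$, with the operator norm for which $\|\gamma\|=e^{|\gamma|}$. Let $U_\delta$ be the set of $u\in G$ with $\|u-1\|<\delta$ and $\|u^{-1}-1\|<\delta$. Put $\delta:=c_ne^{-4R}$ with $c_n$ small.

We claim that if $u\in U_\delta$ and some $\Lambda\in\mathcal C$ contains all $\gamma_i$ and all $u\gamma_iu^{-1}$, then $u=1$. Fix $i$ and let $\beta:=\gamma_i^{-1}u\gamma_iu^{-1}\in\Lambda$. Then
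\[
\|\beta-1\|\leq3e^{2R}\delta,\qquad\|\gamma_j\beta\gamma_j^{-1}-1\|\leq3e^{4R}\delta\quad(1\leq j\leq l).
\]
So all of these elements move $o$ by less than $\epsilon_n$. If $\beta\neq1$, the Margulis lemma shows that every $\gamma_j$ preserves the axis of $\beta$, which contradicts Lemma~\ref{lem:short}. Hence $u$ commutes with every $\gamma_i$. In particular, $u$ preserves the axis of $\gamma_1$ and is not parabolic. Its set of points of minimal displacement is then a subspace invariant under all $\gamma_i$. This subspace must be $\Hn$, so $u=1$ as claimed.

Let $\mathcal T$ be the set of cosets $\Gamma h\in\Gamma\backslash G$ such that $h^{-1}\Gamma h$ contains all $\gamma_i$. Since $U_{\delta/3}U_{\delta/3}\subseteq U_\delta$, the claim shows that the map
\[
\mathcal T\times U_{\delta/3}\to\Gamma\backslash G,\qquad(\Gamma h,u)\mapsto\Gamma hu
\]
is injective. Comparing Haar measures gives $|\mathcal T|\leq C_nV\delta^{-\dim G}\leq(2+V)^{C_n}$.
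\end{proof}

\subsection{Halving}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A_0\subseteq D_{\Lambda_0}$ consist of $o$ and a witness for each of $\gamma_1,\ldots,\gamma_l$, so that $|A_0|\leq2n^2+1$. Let $\mathcal C_0$ be the set of groups in $\mathcal C$ that agree with $\Lambda_0$ on $A_0$. By Lemmas~\ref{lem:witness} and~\ref{lem:count}, $|\mathcal C_0|\leq(2+V)^{C_n}$.

Assume inductively that $\mathcal C_j$ is an equivalence class of the relation of agreeing on $A_j$, and that $A_j\subseteq D_\Lambda$ for one $\Lambda\in\mathcal C_j$. Since $o\in A_j$, this inclusion then holds for every $\Lambda\in\mathcal C_j$. If $\mathcal C_j$ contains distinct groups $\Lambda$ and $\Lambda'$, take $x,y$ from Lemma~\ref{lem:separate} and put $A_{j+1}:=A_j\cup\{x,y\}$. The classes of $\Lambda$ and $\Lambda'$ for $A_{j+1}$ are disjoint subsets of $\mathcal C_j$, and both satisfy the inductive assumption. Let $\mathcal C_{j+1}$ be the smaller one.

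After at most $\log_2|\mathcal C_0|$ steps, the class has a single element. This group has a test set of size at most $2n^2+1+2\log_2|\mathcal C_0|$. Lemma~\ref{lem:test} and Theorem~\ref{thm:anchor} complete the proof.
\end{proof}

\section{Examples of Large Order and Connections to Other Notions}
\label{sec:lower}

\subsection{Parity Colorings}
\label{subsec:parity}

Let $p,k\geq2$ and $H:=(\Z/p\Z)^k$, with standard basis $e_1,\ldots,e_k$. Put $e_0:=0$. A \textbf{coloring} is a map $z:H\times\{0,\ldots,k\}\to\Z/p\Z$. Its translate by $h\in H$ is $z^h(v,i):=z(v+h,i)$. For $t\in\Z/p\Z$, define
\[
z_t(v,0):=v_1+\cdots+v_k+t,\qquad z_t(v,i):=v_i\quad(1\leq i\leq k).
\]
Comparing first the indices $i\geq1$ and then $i=0$ shows that
\begin{equation}
\label{eq:distinct}
z_{t'}^{\,h}=z_t\quad\Longrightarrow\quad h=0\text{ and }t=t'.
\end{equation}
However, these colorings are translates of each other as soon as one index is ignored. Since $k$ points cannot meet $k+1$ indices, this gives the following.

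\begin{lemma}
\label{lem:parity}
Let $H$ act on a probability space $(X,\nu)$ by measure-preserving maps. Let $X(v,i)$, for $v\in H$ and $0\leq i\leq k$, be disjoint measurable sets with $hX(v,i)=X(v+h,i)$. Assume that a measurable metric $d_z$ on $X$ is given for every coloring $z$, such that
\begin{enumerate}[label=(\roman*)]
\item\label{equiv} $d_z(hx,hy)=d_{z^h}(x,y)$;
\item\label{local} $d_z(x,y)$ depends on $z$ only through the colors of those sets $X(v,i)$ that contain $x$ or $y$.
\end{enumerate}
Then the $k$-point law of $(X,d_{z_t},\nu)$ does not depend on $t$.
\end{lemma}

\begin{proof}
Partition $X^k$ according to the least $i$ such that the tuple has no entry in $\bigcup_vX(v,i)$. Each part is $H$-invariant. On the part with index $i$, let $h:=(t-t')e_i$. The colorings $z_{t'}^{\,h}$ and $z_t$ coincide at all indices other than $i$. So $d_{z_{t'}}(hx,hy)=d_{z_t}(x,y)$ for any two entries $x,y$ of a tuple in this part. These translations combine into a measure-preserving bijection of $X^k$ that matches the two distance matrices.
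\end{proof}

\subsection{Hyperbolic Manifolds}

\begin{theorem}[Logarithmic Lower Bound]
\label{thm:lower}
For all $n,k\geq2$, there are two non-isometric closed hyperbolic $n$-manifolds of volume at most $C_n^{\,k}$ with the same $k$-point law.
\end{theorem}

Together with Theorem~\ref{thm:upper}, this proves~\eqref{eq:main2} for both $\rec$ and $\rec_K$. For $n\geq3$, the two manifolds have non-isomorphic fundamental groups by Mostow rigidity.

\begin{proof}
\emph{The base manifold.} Gromov and Piatetski-Shapiro~\cite{GPS} constructed non-arithmetic cocompact lattices in $G=\mathrm{Isom}(\Hn)$ for every $n\geq2$. By Lubotzky~\cite{Lu}, these have finite index subgroups that map onto a non-abelian free group. Passing to a further subgroup, fix a torsion-free non-arithmetic cocompact lattice $\Gamma$ and a surjection $\rho$ from $\Gamma$ onto the free group $\mathbb F$ on $a,b,c$. By Margulis's theorem (Chapter~IX of~\cite{Ma}), $\Gamma$ has finite index in its commensurator in $G$. Let $p$ be larger than this index. An integer $L\geq1$, independent of $k$, will be chosen below.

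\emph{The covers.} Let $\Omega:=H\times\{0,\ldots,k\}\times\{0,\ldots,L+p\}$. The points $(v,i,j)$ with $(v,i)$ fixed form a \emph{tooth}. Call $j$ the \emph{height} and $(v,i,0)$ the \emph{root} of the tooth. Identify the colors with $0,\ldots,p-1$. For a coloring $z$, define a right action of $\mathbb F$ on $\Omega$ as follows, where all points not mentioned are fixed.
\begin{itemize}
\item $a$ sends $(v,i,0)$ to $(v,i+1,0)$, with $i$ taken modulo $k+1$. In each tooth, it swaps the heights $1$ and $2$, the heights $3$ and $4$, and so on.
\item $b$ swaps, in each tooth, the heights $0$ and $1$, the heights $2$ and $3$, and so on.
\item $c$ sends $(v,i,0)$ to $(v+e_i,i,0)$. In the tooth $(v,i)$, it swaps the heights $L+z(v,i)$ and $L+p$.
\end{itemize}
This action is transitive. Let $M_z$ be the corresponding connected cover of $\Gamma\backslash\Hn$. It is the quotient of $\Omega\times\Hn$ by $(\omega\rho(\gamma),x)\sim(\omega,\gamma x)$.

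Fix a bounded Borel fundamental domain $\Phi$ of $\Gamma$. As a measure space, $M_z$ is $X:=\Omega\times\Phi$, which does not depend on $z$. Its metric is
\begin{equation}
\label{eq:cover}
d_z\big((\omega,x),(\omega',y)\big)=\min\{d(x,\gamma y):\gamma\in\Gamma,\ \omega\rho(\gamma)=\omega'\},
\end{equation}
where the action is the one defined by $z$. Let $H$ translate the first coordinate of $\Omega$, and let $X(v,i)$ be the product of the tooth $(v,i)$ with $\Phi$. Condition~\ref{equiv} of Lemma~\ref{lem:parity} holds by construction.

\emph{Locality.} Only finitely many $\lambda\in\Gamma$ satisfy $d(\Phi,\lambda\Phi)\leq1$. Let $\ell\geq1$ bound the word lengths of their images under $\rho$. Choose a preimage in $\Gamma$ for every word of length at most $2\ell$. By~\eqref{eq:cover}, this gives a constant $C_0$ such that two points of $X$ are within distance $C_0$ whenever their $\Omega$-coordinates are within $2\ell$ steps in the Schreier graph. Neither $\ell$ nor $C_0$ depends on $k$, $L$ or $z$. Choose $L$ with $2L>(C_0+1)\ell$.

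Let $\gamma$ attain the minimum in~\eqref{eq:cover}. Subdivide $[x,\gamma y]$ by points $x=x_0,\ldots,x_N=\gamma y$ at consecutive distances $1$, except that the last distance may be smaller. Write $x_s\in\gamma_s\Phi$ and $\omega_s:=\omega\rho(\gamma_s)$. Express each $\rho(\gamma_s^{-1}\gamma_{s+1})$ as a word of length at most $\ell$. This gives a walk in the Schreier graph from $\omega$ to $\omega'$, through all the $\omega_s$, whose label represents $\rho(\gamma)$.

Assume that the walk reaches height at least $L$ in a tooth containing neither $\omega$ nor $\omega'$. Then it visits the root of that tooth at two times at least $2L$ apart. Let these visits occur in the pieces starting at $\omega_s$ and $\omega_{s'}$, where $s\leq s'<N$. Then $(s'-s+1)\ell\geq2L$. On the other hand, $\omega_s$ and $\omega_{s'}$ are within $2\ell$ steps of each other. Since the geodesic is minimizing in $M_z$, this gives $s'-s\leq C_0$, which contradicts the choice of $L$.

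So the same labeled walk exists for every coloring $z'$ that agrees with $z$ on the teeth of $\omega$ and $\omega'$. Hence $d_{z'}\leq d_z$ on the given pair, and equality follows by symmetry. This proves condition~\ref{local}. By Lemma~\ref{lem:parity}, the $p$ manifolds $M_{z_t}$ have the same $k$-point law. Their volume is $p^k(k+1)(L+p+1)\vol(\Gamma\backslash\Hn)\leq C_n^{\,k}$.

\emph{The actions are distinct.} Consider an isomorphism from the action defined by $z_t$ to the one defined by $z_{t'}$. The roots are the points whose $a$-orbit has more than two elements, and the roots with $i=0$ are those fixed by $c$. So the isomorphism sends $(0,0,0)$ to $(h,0,0)$ for some $h$. Equivariance under $a$ and $c$ shows that it is the translation by $h$ on all roots. Equivariance under $a$ and $b$ extends this to all of $\Omega$. Finally, equivariance under $c$ gives $z_{t'}^{\,h}=z_t$. So $t=t'$ by~\eqref{eq:distinct}.

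\emph{The manifolds are not all isometric.} This step uses the commensurator as in~\cite{BGLM}. Write $M_{z_t}=\Gamma_t\backslash\Hn$, where $\Gamma_t$ is the stabilizer in $\Gamma$ of a point of $\Omega$. By the previous step, no two of the $\Gamma_t$ are conjugate in $\Gamma$. If all of the manifolds were isometric, then $\Gamma_t=g_t\Gamma_0g_t^{-1}$ for some $g_t\in G$. Each $g_t$ would commensurate $\Gamma$. By the choice of $p$, one would have $\Gamma g_t=\Gamma g_{t'}$ for some $t\neq t'$. Then $\Gamma_t$ and $\Gamma_{t'}$ would be conjugate in $\Gamma$, which is a contradiction.
\end{proof}

\subsection{Smooth Simply Connected Manifolds}

\begin{proposition}
\label{prop:smooth}
For every $k\geq3$, some closed simply connected $4$-manifold carries two non-isometric smooth metrics with the same $k$-point law.
\end{proposition}

\begin{proof}
Take distinct complex numbers $\lambda_0,\ldots,\lambda_k$, and define $X\subseteq\mathbb CP^k$ by
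\[
\sum_{j=0}^k\lambda_j^{\,i}w_j^2=0\qquad(0\leq i\leq k-3).
\]
By the Vandermonde determinant, every point of $X$ has at least $k-1$ nonzero coordinates, and the Jacobian has full rank. So $X$ is a smooth complex surface. It is connected and simply connected by the Lefschetz theorem. The sign changes of $w_1,\ldots,w_k$ give an action of $H:=(\Z/2\Z)^k$, which is free on the nonempty open set where no coordinate vanishes.

Choose closed discs $B_0,\ldots,B_k,B_*$ whose $H$-translates are pairwise disjoint, and put $X(v,i):=vB_i$. Choose an invariant metric in which each $B_i$ is a cylinder $S^3\times[0,4]$ over the unit sphere, closed at its inner end by a cap. Choose a second metric on each cap which has the same volume form, agrees with the first near the boundary, and is not isometric to it. For a coloring $z$, let $g_z$ use the first or the second metric on the cap of $vB_i$ according to $z(v,i)$.

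A minimizing geodesic with both endpoints outside $vB_i$ cannot reach its cap. Indeed, it would have length at least $8$ between two points of the boundary sphere, which are joined by a path of length at most $\pi$. So Lemma~\ref{lem:parity} applies with $p=2$, and $g_{z_0}$ and $g_{z_1}$ have the same $k$-point law. This holds for any invariant choice of the metric on the translates of $B_*$.

To make this choice, start with a metric on $\R^4$ that is Euclidean outside a compact set and has positive scalar curvature somewhere. Perturb it, by the transversality argument of Proposition~\ref{prop:generic}, so that the scalar curvature has a unique maximum point $x_*$ and $E_g$ is an immersion at $x_*$. Scale it down and insert it into a Euclidean part of $B_*$, and likewise into the translates of $B_*$. If the scale is small, then the scalar curvature of every $g_z$ is maximal exactly on $Hx_*$.

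Assume that $\psi:(X,g_{z_0})\to(X,g_{z_1})$ is an isometry. Then $\psi(x_*)=hx_*$ for some $h\in H$. Since $E_g$ is an immersion at $x_*$, the maps $\psi$ and $h$ have the same differential there. Both are local isometries on the complement of the caps, which is connected, so they coincide on it. Hence $\psi$ maps each cap onto its $h$-translate, and $z_1^{\,h}=z_0$. This contradicts~\eqref{eq:distinct}.
\end{proof}

\subsection{Invariants of Bounded Order}

Several invariants in the literature are functions of a single $\mu_k$ or $K_k$. Examples are the polynomials of degree $k$ in~\cite{GPW}, the lower bound for the Gromov-Hausdorff distance given by the $k$th curvature sets~\cite{Me}, and the persistence sets of $k$-point samples~\cite{GM}. By Theorem~\ref{thm:lower}, no collection of such invariants with bounded $k$ separates the closed hyperbolic manifolds of a given dimension. In dimension at least three, no such collection even determines the homotopy type.

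\begin{remark}
Two parts of Problem~\ref{problem} are not settled here. First, the dependence on $n$ in~\eqref{eq:main1} is not claimed to be optimal. For $\rec_K$, the best bound lies between $n+2$ (Example~\ref{ex:sphere}) and $2n^2+3n+5$. Second, the topology of the examples in this section changes with $k$. The results do not decide whether the order is bounded over all smooth metrics on one fixed manifold.
\end{remark}

\end{document}
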